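# A short proof of homological mirror symmetry for hypersurfaces in $(\mathbb C^*)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid and Auroux showed that the coordinate ring of a maximally degenerating hypersurface in $(\mathbb C^*)^n$ is the fiberwise wrapped Floer cohomology of a U-shaped Lagrangian in the mirror Landau–Ginzburg model. We give a shorter proof, for the same Kähler form and the same Lagrangian. The ring is read off from its action on the Floer complex with one compact toric orbit. The Lagrangian factors the disc potential of this orbit, and integrality forces one factor to be a unit. The other factor is the equation of the hypersurface.

## 1. Introduction

Mirror symmetry associates to a hypersurface in $(\mathbb C^*)^n$ a toric Calabi–Yau manifold $Y$ of dimension $n+1$, together with a monomial $W:Y\to\mathbb C$ [AAK]. The functions on the hypersurface should then be visible in the symplectic geometry of $(Y,W)$.

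Let $\mathbb K$ be the Novikov field over $\mathbb C$, with variable $t$ and valuation ring $\Lambda_{\ge0}$. Let $P\subset\mathbb R^n$ be a lattice polytope with non-empty interior, and $P_{\mathbb Z}$ its set of lattice points. Let $\nu$ be a convex piecewise linear function on $P$ whose domains of linearity form a unimodular triangulation. We consider
$$f=\sum_{\alpha\in P_{\mathbb Z}}a_\alpha t^{2\pi\nu(\alpha)}x^\alpha\in\mathbb K[x^{\pm1}]:=\mathbb K[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad \operatorname{val}(a_\alpha)=0.$$
In the mirror, parallel transport of $(\mathbb R_+)^n\subset W^{-1}(-1)$ along a U-shaped arc around the origin sweeps out a Lagrangian $L_0$. Our aim is a new proof of the main theorem of [AA].

**Theorem 1.1** (Abouzaid–Auroux). *There is a bulk class $\mathfrak b\in H^2(Y;\Lambda_{\ge0})$ for which the fiberwise wrapped Floer cohomology $H\mathcal W^*(L_0,L_0)$ is concentrated in degree zero and isomorphic, as a $\mathbb K$-algebra, to $\mathbb K[x^{\pm1}]/(f)$.*

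We take from [AA] only the definitions that enter this statement. We also use the standard foundations of Lagrangian Floer theory: compactness, gluing, orientations, and independence of auxiliary choices [FOOO, Se].

### 1.1. A Floer cohomology calculation

The Floer complex of two wrapped copies of $L_0$ is a mapping cone. One must show that, in the limit, it is the cone of multiplication by $f$ on $\mathbb K[x^{\pm1}]$.

Let $T$ be a toric orbit lying over a large circle in $\mathbb C$. It meets $L_0$ in two points, and the U-shaped arc cuts the disc bounded by the circle into two regions. By Oh's formula for the square of the Floer differential, the counts of strips over these regions multiply to the disc potential of $T$. The outer count is an integer, and the potential has a coefficient $\pm1$. So the inner count is the potential, up to sign.

Triangles with one side on $T$ then turn Floer generators into Laurent monomials. Associativity makes this map multiplicative, and the Leibniz rule identifies the differential with the potential. Since only the direct limit matters, we can treat one monomial at a time.

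In [AA], the differential is carried from a pair of U-shaped sections to a pair of U-shaped families of tori, through a mixed pair. This requires product formulas for all three kinds of pairs, a Morse–Bott model, and a boundary value problem over a bigon. None of these is needed here. We also dispense with polytopes of slopes, local systems, the continuation functor, and the determination of any sign. What we need about the Kähler form fits in one lemma.

### 1.2. Related works

The mapping cone, the use of tori and the Leibniz rule, and the final adjustment of the bulk class all come from [AA]. The maximum principle for monomials, and the device of making a triangle constant, are due to Hanlon [Ha] and [AA].

For Landau–Ginzburg models with abelian fibers, Cannizzo [Ca] and Azam–Cannizzo–Lee–Liu [ACLL] compute the differential by the Leibniz rule and a homotopy to discs on a moment map torus. Oh's formula [Oh] takes the place of that homotopy here. Using this formula to turn Lagrangians into matrix factorizations is the idea behind the localized mirror functor of Cho–Hong–Lau [CHL]. The discs on $T$ were classified by Cho–Oh [CO].

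The case of pairs of pants is also treated in [Na, AS], and the opposite direction of mirror symmetry in [GS].

**Plan of the paper.** Section 2 recalls the definitions. Section 3 proves the compactness we need, and Section 4 describes the Floer complexes. The calculation and the proof of Theorem 1.1 are in Section 5.

## 2. The mirror Landau–Ginzburg model

### 2.1. The toric variety

Put $N=|P_{\mathbb Z}|$. The manifold $Y$ is the toric reduction of $\mathbb C^{N}$, with coordinates $z_\alpha$, whose moment polytope is
$$\{(\xi,\eta)\in\mathbb R^n\times\mathbb R:\ \mu_\alpha:=\eta-\alpha\cdot\xi+\nu(\alpha)\ge0\ \text{ for all }\alpha\in P_{\mathbb Z}\}.$$
The $\mu_\alpha$ are the moment map coordinates of $\mathbb C^N$. Let $Z_\alpha$ be the divisor $z_\alpha=0$. The monomial of weight $\mathbf v=(v,v^0)\in\mathbb Z^n\times\mathbb Z$ is $z^{\mathbf v}=\prod z_\alpha^{v^\alpha}$, where $v^\alpha=v^0-\alpha\cdot v$. The superpotential is $W=-\prod z_\alpha$, and $c_1(Y)=0$.

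On $Y^\circ=\{W\ne0\}$ define angles $(\theta,\psi)$ by $\arg z^{\mathbf v}=v\cdot\theta+v^0\psi$, so that $\psi=\arg(-W)$. Then $\omega=d\lambda$ on $Y^\circ$, with $\lambda=\xi\cdot d\theta+\eta\,d\psi$. The functions $(W,\xi,\theta)$ are coordinates on $Y^\circ$, and $\eta=\eta(\xi,|W|)$ is increasing in $|W|$.

A small loop around $Z_\alpha$ has class $(-\alpha,1)\in H_1(Y^\circ)$, and the integral of $\lambda$ along it tends to $-2\pi\nu(\alpha)$. Let $u$ be a surface with boundary in $Y^\circ$. Its *class* is the vector $m$ of intersection numbers $m_\alpha=u\cdot Z_\alpha$. Writing $|m|=\sum m_\alpha$ and $\bar m=\sum m_\alpha\alpha$, we have
$$[\partial u]=(-\bar m,|m|),\qquad \int u^*\omega=\int_{\partial u}\lambda+2\pi\,m\cdot\nu. \tag{2.1}$$

The Kähler form is the one chosen in [AA, §4.1]. Let $M(a,b)$ be a smooth, convex, symmetric function which commutes with simultaneous translations and equals $\max(a,b)$ when $|a-b|\ge\delta$. Put $\hat M(a,b)=\exp M(\log a,\log b)$. All we use is that, for some $r_0<1$, the toric Kähler potential on $\mathbb C^N$ is given on $\{|W|\ge r_0\}$ by
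$$\Phi=\sum_\alpha\Phi_\alpha,\qquad \Phi_\alpha=|z_\alpha|^2\prod_{\beta\ne\alpha}\hat M(|z_\alpha|^2,|z_\beta|^2). \tag{2.2}$$
Thus $\mu_\alpha=\partial\Phi/\partial\log|z_\alpha|$.

Each facet $\{\alpha\cdot v=v^0\}$ of $P$, with primitive outward normal $v$, gives a weight $\mathbf v$. We have $v^\alpha\ge0$, with equality exactly on the facet. Let $\mathcal V$ be the set of these weights, and put
$$d(\mathbf v)=\sum_\alpha v^\alpha,\qquad h=\max_{\mathbf v\in\mathcal V}|z^{\mathbf v}|^{1/d(\mathbf v)}.$$
The function $h$ is proper, since the fan of $Y$ has convex support and $\mathcal V$ spans the extremal rays of the dual cone.

The wrapping Hamiltonian is $H=\sum\mu_\alpha-N\,\widetilde{\min}(\mu)$. Here $\widetilde{\min}$ is a smooth concave function at bounded distance from $\min$. It commutes with simultaneous translations, and is locally independent of $\mu_\alpha$ when $\mu_\alpha>\min\mu+\delta'$. So $H$ is a proper convex function of $\xi$ alone.

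### 2.2. The Lagrangians

The U-shaped arcs $\gamma_\tau$, $\tau\in\mathbb R$, of [AA, §5.1] have the following properties, for some constants $R_0$ and $\tau_0$.

**(a)** Each $\gamma_\tau$ is properly embedded, avoids $\{|w|\le r_0\}$, and is radial outside $\{|w|\le R_0\}$. It meets the negative real axis only at $\gamma_\tau(0)=-1$, transversely. This point divides it into an *upper* and a *lower* branch, named for the half-plane each enters first.

**(b)** As $\tau$ increases, each branch, oriented away from $-1$, moves weakly to its left. The tangent line at $-1$ turns strictly counterclockwise.

**(c)** If $0<\sigma-\tau<\tau_0$, the arcs $\gamma_\sigma$ and $\gamma_\tau$ meet only at $-1$. If $\sigma-\tau>\tau_0$, they meet at one more point $c$, where the lower branch of $\gamma_\sigma$ crosses the upper branch of $\gamma_\tau$ transversely. They then bound a bigon $S$ with $\{|w|\le r_0\}\subset S\subset\{|w|\le R_0\}$.

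The Lagrangian $L(\tau)$ is the parallel transport along $\gamma_\tau$ of the time $\tau$ image of $(\mathbb R_+)^n\subset W^{-1}(-1)$ under the flow of $H$. In particular $L(0)=L_0$. Explicitly,
$$L(\tau)=\{W=\gamma_\tau(s),\ \theta=\partial_\xi K_\tau(s,\xi)\},\qquad K_\tau(s,\xi)=\tau H(\xi)-\int_0^s\eta\,d\psi, \tag{2.3}$$
where the integral is taken along $\gamma_\tau$ at fixed $\xi$. Indeed $\eta\,d\psi-\theta\cdot d\xi=-dK_\tau$ on this submanifold, so it is Lagrangian, and a Lagrangian fibered over an arc is swept out by parallel transport. Note that $L(\tau)$ is contractible.

### 2.3. The fiberwise wrapped Floer cohomology

Fix $\epsilon>0$ such that $j\epsilon\ne\tau_0$ and $j\epsilon\,d(\mathbf v)\notin2\pi\mathbb Z$ for all $j\ge1$ and $\mathbf v\in\mathcal V$. Floer groups are taken at times in $\epsilon\mathbb Z$. For $\mathfrak b=\sum\mathfrak b_\alpha[Z_\alpha]$, a curve $u$ of class $m$ has weight $t^{\int u^*\omega}e^{m\cdot\mathfrak b}$. For $\rho>\sigma>\tau$ we have products
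$$HF^*(L(\sigma),L(\tau))\otimes HF^*(L(\rho),L(\sigma))\to HF^*(L(\rho),L(\tau)).$$
The *quasi-unit* $e_\tau\in HF^0(L(\tau+\epsilon),L(\tau))$ counts discs with one output, along whose boundary the time decreases from $\tau+\epsilon$ to $\tau$. Set
$$H\mathcal W_\sigma=\varinjlim_{\tau\to-\infty}HF^*(L(\sigma),L(\tau)),$$
the limit being taken under left multiplication by quasi-units. We shall see that right multiplication by $e_\sigma$ gives isomorphisms $H\mathcal W_\sigma\to H\mathcal W_{\sigma+\epsilon}$. The common group, with the product induced by composition, is $H\mathcal W^*(L_0,L_0)$.

**Remark 2.1.** In [AA, §3.5] this ring is presented as the endomorphisms of the homotopy colimit of the Yoneda modules of the $L(\tau)$. By the Yoneda lemma, that endomorphism complex is the homotopy inverse limit of the complexes computing the $H\mathcal W_\sigma$. The isomorphisms just mentioned therefore identify the two descriptions.

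## 3. Admissibility and the maximum principle

**Lemma 3.1.** *For each $R>R_0$ there is a compact set $\Xi\subset\mathbb R^n$ with the following property. Suppose that $r_0\le|W(z)|\le R$, that $\xi(z)\notin\Xi$, and that $\mathbf v$ attains the maximum in $h(z)$. Then, near $\xi(z)$,*
$$\partial_vH=d(\mathbf v),\qquad \partial_v\eta(\cdot,r)=v^0\quad\text{for all }r\in[r_0,R]. \tag{3.1}$$
*In particular, by (2.3), if $z\in L(\tau)$ then $\arg z^{\mathbf v}=\tau d(\mathbf v)$ on $L(\tau)$ near $z$.*

*Proof.* We work in $\mathbb C^N$ with $r_0\le|W|\le R$. The symbols $\lesssim$ and $\asymp$ denote comparison up to constants depending on $R$. Let $z_-$ and $z_+$ be the smallest and largest of the $|z_\alpha|$.

The derivative of $\Phi_\beta$ with respect to $\log|z_\alpha|$ lies between $0$ and $2N\Phi_\beta$. It is at least $2\Phi_\alpha$ if $\beta=\alpha$. It vanishes unless $|z_\beta|^2\le e^\delta|z_\alpha|^2$, in which case $\Phi_\beta\lesssim\Phi_\alpha$. Hence
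$$\mu_\alpha\asymp\Phi_\alpha\asymp\prod_\beta\max(|z_\alpha|,|z_\beta|)^2.$$
It follows that $\min\mu\asymp|W|^2\asymp1$, and that
$$|z_\alpha|^{2N}\lesssim\mu_\alpha\lesssim|z_\alpha|^2z_+^{2N-2},\qquad \mu_\alpha\lesssim(|z_\alpha|/z_-)^{2N}. \tag{3.2}$$
Put $D_\alpha=\mu_\alpha-\min\mu$. This depends only on $\xi$, and equals $\max_\beta(\beta-\alpha)\cdot\xi+O(1)$.

We first show that, for $|\xi|$ large, $D_\alpha\gtrsim|\xi|$ whenever $v^\alpha>0$. Every nonzero linear function attains its maximum on $P$ along a face contained in a facet. By compactness of the unit sphere, there is thus some $\mathbf v'\in\mathcal V$, depending on $\xi$, such that $D_\alpha\gtrsim|\xi|$ for all $\alpha$ off its facet. Since $\max\mu\lesssim|\xi|$, (3.2) gives $|z_\alpha|\asymp z_+\asymp|\xi|^{1/2N}$ for these $\alpha$. Hence $h\gtrsim z_+$.

Now $h(z)$ is a weighted geometric mean of the $|z_\alpha|$ with $v^\alpha>0$. Each of these must therefore be $\gtrsim z_+$, and (3.2) gives $D_\alpha\gtrsim|\xi|$, as claimed.

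Translation of $(\xi,\eta)$ in the direction $\mathbf v$ changes $\mu_\alpha$ at the rate $v^\alpha$. For $|\xi|$ large, it moves only coordinates with $D_\alpha>\delta'$. So it fixes $\widetilde{\min}(\mu)$, and $\partial_vH=d(\mathbf v)$.

Finally, take any point with the same $\xi$ and with $r_0\le|W|\le R$. By (3.2), $|z_\alpha|^2>e^{N\delta}z_-^2$ whenever $v^\alpha>0$. So there is a partition $P_{\mathbb Z}=I\sqcup I'$, with $I$ non-empty and contained in the facet of $\mathbf v$, such that $|z_\beta|^2>e^\delta|z_\alpha|^2$ for all $\alpha\in I$ and $\beta\in I'$. For $\alpha\in I$ put $\tilde z_\alpha=z_\alpha\prod_{\beta\in I'}z_\beta^{1/|I|}$. By homogeneity of $\hat M$, (2.2) becomes locally
$$\Phi=\Phi'(\tilde z_I)+\Phi''(z_{I'}),\qquad W=-\prod_{\alpha\in I}\tilde z_\alpha .$$
The $\mu_\alpha$ with $\alpha\in I$ form the moment map of the first factor, so they locally determine $|W|$. Translation by $\mathbf v$ fixes them, hence fixes $|W|$. This says that $\partial_v\eta=v^0$. ∎

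**Lemma 3.2.** *Let $Q\subset Y$ be compact. Consider polygons $u$ which are holomorphic outside $Q$ and have their corners in $Q$. Suppose each side lies in $Q$ or on some $L(\tau)$, where $\tau$ may decrease along the boundary. All such polygons lie in a fixed compact set.*

*Proof.* Suppose that the modulus of a holomorphic function has a nonzero local maximum at a boundary point. By Hopf's lemma and the Cauchy–Riemann equations, the function is either locally constant or has strictly increasing argument along the boundary there.

Choose $R>R_0$ with $Q\subset\{|W|\le R\}$. Where $|W\circ u|>R$, the argument of $W\circ u$ is non-increasing along the boundary, by (a) and (b). So $|W\circ u|\le R$.

If the maximum of $h\circ u$ is large, consider a point where it is attained, and a weight $\mathbf v$ which realizes it. Then $|z^{\mathbf v}\circ u|$ has a local maximum there. If the point is on the boundary, $\arg(z^{\mathbf v}\circ u)$ is non-increasing near it by Lemma 3.1. In either case $z^{\mathbf v}\circ u$ is locally constant. Thus the set where $h\circ u$ is maximal is open and closed, which is impossible since the corners, or a side, lie in $Q$. ∎

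## 4. The Floer complexes

### 4.1. Conventions

We use generic domain-dependent tame almost complex structures and, on stable domains, inhomogeneous terms. All these perturbations of the standard Cauchy–Riemann equation have compact support in $Y$. As $c_1(Y)=0$, sphere bubbles do not occur in moduli spaces of dimension at most one [HS].

Over $\{|W|>r_0/2\}$ we only allow perturbations for which $W\circ u$ stays holomorphic. This is enough for transversality. Indeed, for a curve lying in that region, generic data make the vertical part of the linearized operator surjective. The horizontal part is a scalar operator on a disc. It is automatically surjective if $W\circ u$ is non-constant [Se, §13a]. Otherwise the curve is a strip, or a polygon over $-1$, and this operator is invertible, using (b).

Outside $\{|w|\le r_0/2\}$, the map $W\circ u$ covers each region cut out by the arcs a non-negative number of times, equal to the winding number of its boundary. In particular:

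**(∗)** *We always have $|m|\ge0$. If $|m|=0$, then $u$ lies in $Y^\circ$ and $m=0$. If all winding numbers vanish, then $u$ lies in a fiber of $W$.*

The smooth fibers are exact, so $L(\tau)$ bounds no non-constant discs.

Changing $H$ on a compact set of $\xi$ moves the $L(\tau)$ by an isotopy which preserves $W$ and is trivial for large $\xi$. The proof of Lemma 3.2 applies to the associated continuation maps. So such a change does not affect the groups, products or quasi-units.

Choose a minimum $\xi_0$ of $H$. Add to $H$ a small multiple of $|\xi-\xi_0|^2$, cut off outside a ball whose interior contains all minima of $H$. After subtracting a constant, we may then assume:

*$H\ge0$, and its only critical point is a nondegenerate minimum at $\xi_0$, with $H(\xi_0)=0$.*

Convexity of $H$ is not used again. The point $y_0=(W,\xi,\theta)=(-1,\xi_0,0)$ lies on every $L(\tau)$.

### 4.2. Labels

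Formula (2.3) gives real-valued lifts of $(\theta,\psi)$ on each $L(\tau)$, with $\psi=0$ over $-1$. At a point $y\in L(\sigma)\cap L(\tau)$, with $\sigma>\tau$, the lift on $L(\sigma)$ exceeds the lift on $L(\tau)$ by $2\pi(p,k)$, for some $(p,k)\in\mathbb Z^n\times\mathbb Z$. We call $(p,k)$ the *label* of $y$. We have $k=0$ over $-1$ and $k=1$ over $c$. The points with label $(p,k)$ are the critical points of
$$F=(\sigma-\tau)H-kE-2\pi\,p\cdot\xi,\qquad E(\xi)=\int_{\partial S}\eta\,d\psi. \tag{4.1}$$

Fix $\Xi$ as in Lemma 3.1, enlarged to a ball containing the set where $H$ was changed. At each $\xi\notin\Xi$, there is some $\mathbf v$ with $\partial_vF\in(\sigma-\tau)d(\mathbf v)+2\pi\mathbb Z$, which is nonzero. So all critical points lie in $\Xi$. After a further generic small change of $H$, and a slight enlargement of $\Xi$, the countably many functions $F$ are all Morse. The Lagrangians are then pairwise transverse. A generator with $k=0$ has degree equal to its Morse index.

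By (2.1), a polygon of class $m$ satisfies
$$p_{\rm out}=\sum p_{\rm in}+\bar m,\qquad |m|=\sum k_{\rm in}-k_{\rm out}. \tag{4.2}$$
Rescale the generators by their actions, using the primitives of $\lambda|_{L(\tau)}$ which vanish at $y_0$. By (2.1), the weight of the polygon becomes
$$q^m=\prod q_\alpha^{m_\alpha},\qquad q_\alpha=t^{2\pi\nu(\alpha)}e^{\mathfrak b_\alpha}.$$

Let $C_k$ be the span of the generators with a given $k$, with the differential counting strips of class $0$. It is a direct sum of complexes indexed by $p$. By (∗) and (4.2), $CF^*(L(\sigma),L(\tau))$ is the cone of a chain map
$$\partial'=\sum_{|m|=1}q^m\partial_m:\ C_1\to C_0, \tag{4.3}$$
where $\partial_m$ has integer coefficients and adds $\bar m$ to $p$. Likewise, multiplication by an element of $C_0$ with label $(0,0)$ preserves the subcomplex $C_0$. It also preserves labels on $C_0$ and on the quotient $C_1$.

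Call a generator *simple* if it is the only one with its label and is a nondegenerate local minimum of $F$. The point $y_0$ is simple for all $\sigma>\tau$.

**Lemma 4.1.** *For each $p\in\mathbb Z^n$ and $k\in\{0,1\}$, there is a simple generator with label $(p,k)$ as soon as $\sigma-\tau$ is large enough.*

*Proof.* By Stokes' theorem,
$$E(\xi)=2\pi\eta(\xi,r_0)+\int_{S\cap\{|w|\ge r_0\}}d\eta\wedge d\psi.$$
Since $S\subset\{|w|\le R_0\}$, this is bounded in $C^2(\Xi)$ independently of $\sigma$ and $\tau$. So $F/(\sigma-\tau)$ converges to $H$ in $C^2(\Xi)$. The only critical point of $H$ is a nondegenerate minimum, and $F$ has no critical points outside $\Xi$. ∎

### 4.3. Quasi-units

**Lemma 4.2.** *The quasi-unit $e_\tau$ equals $\pm y_0$.*

*Proof.* Formula (4.2) also holds with a moving boundary condition. With (∗), it shows that a contributing disc lies in $Y^\circ$ and has output label $(0,0)$. So its output is $y_0$.

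Letting $\tau$ vary in (2.3), we find
$$\eta\,d\psi-\theta\cdot d\xi=-dK+\chi\,d\tau,\qquad \chi=H(\xi)+\int_0^s(\partial_s\eta\,\partial_\tau\psi-\partial_\tau\eta\,\partial_s\psi)\,ds.$$
The integral is the rate at which the branch sweeps area to its left, so $\chi\ge0$ by (b). Both $K$ and $\chi$ vanish at $y_0$. By Stokes' theorem, the area of the disc is $\int\chi\,d\tau\le0$. So the only solution, without inhomogeneous term, is the constant map at $y_0$.

The same identity for the linearized problem, with $\chi$ replaced by its quadratic part, shows that the linearized operator is injective. Its index is $\deg y_0=0$. So the constant map is regular. ∎

## 5. Computation of fiberwise wrapped Floer cohomology

### 5.1. The disc potential

Fix $R>R_0$, and let
$$T=\{|W|=R,\ \xi=\xi_0\}.$$
This is a toric orbit, and we give it the invariant spin structure. A disc of class $m$ with boundary on $T$ has Maslov index $2|m|$. It is constant if $|m|=0$.

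For $|m|=1$, let $n_m\in\mathbb Z$ be the number of discs of class $m$ whose boundary passes through a given point of $T$. No disc bubbling can occur in these classes, so $n_m$ is independent of the generic almost complex structure. Put
$$G=\sum_{|m|=1}n_mq^mx^{\bar m},$$
and let $\mathbf 1_\alpha$ denote the standard basis of $\mathbb Z^{P_{\mathbb Z}}$.

**Lemma 5.1.** *We have $n_{\mathbf 1_\alpha}=\pm1$. Every other class with $n_m\ne0$ has the form $m=\mathbf 1_\alpha+\beta$, with $\bar\beta=0$ and $\beta\cdot\nu>0$.*

*Proof.* First use the standard complex structure, as in [CO]. A disc with $|m|=1$ meets exactly one divisor $Z_\alpha$. It lies in the chart $\mathbb C\times(\mathbb C^*)^n$ obtained by deleting the other divisors. The coordinates of this chart are $W$ and $n$ monomials which do not vanish on $Z_\alpha$.

These monomials have constant modulus on $T$, so they are constant on the disc. Thus the disc is the product of $\{|W|\le R\}$ with a point. It is regular, and exactly one such disc passes through each point of $T$.

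Now let generic structures tend to the standard one. Discs of class $m$ converge to one of these discs together with spheres, of total class $\beta$ say. By (2.1), we have $\bar\beta=0$, and the spheres have area $2\pi\beta\cdot\nu$. So either there are no spheres and $m=\mathbf 1_\alpha$, or $\beta\cdot\nu>0$. If $m=\mathbf 1_{\alpha'}$, then $\alpha'=\bar m=\alpha$, so $\beta=0$ and no spheres appear. Hence $n_{\mathbf 1_\alpha}=\pm1$. ∎

By Gromov compactness, only finitely many classes with $n_m\ne0$ lie below any area bound. So $G$ is a Laurent polynomial over $\mathbb K$, with exponents in $P_{\mathbb Z}$.

### 5.2. Factoring the potential

The torus $T$ meets $L(\tau)$ transversely in two points: $A_\tau$ over the upper branch and $B_\tau$ over the lower one. The arc $\gamma_\tau$ cuts $\{|w|\le R\}$ into an inner region, which contains the origin, and an outer region.

In $CF^*(L(\tau),T)$, strips over the inner region have input $B_\tau$ and output $A_\tau$. Let $g_m\in\mathbb Z$ be their count in class $m$. Strips over the outer region have input $A_\tau$, output $B_\tau$, and class $0$. Let $o\in\mathbb Z$ be their count.

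**Proposition 5.2.** *We have $g_m=\pm n_m$, with a sign independent of $m$.*

*Proof.* We follow Oh's computation of the square of the differential ([Oh]; see also [CHL, §2]). Consider the strips with input and output $B_\tau$, in a class $m$ with $|m|=1$. They cover $\{|w|\le R\}$ once and have index two, so they form a one-manifold modulo translation.

A strip or disc lying in a fiber, with boundary on these Lagrangians, has zero area and is constant. So there are only two kinds of ends:

- a strip over the inner region followed by a strip over the outer one;
- the constant strip at $B_\tau$, with a disc of class $m$ on $T$ attached.

Counting the ends gives $o\,g_m=\pm n_m$, with a universal sign. Taking $m=\mathbf 1_\alpha$ shows that the integer $o$ divides $1$. ∎

### 5.3. Triangles

Let $T'=T\setminus W^{-1}(-R)$. A polygon has its $T$-side in $T'$ exactly when it does not cover the region inside the circle adjacent to $-R$. This condition is preserved under limits, and $T'$ bounds no non-constant discs. So the Leibniz rule and associativity hold with $T'$ as the last Lagrangian.

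Lift $\psi$ to $(-2\pi,0)$ on $T'$. Then $A_\tau$ has $k=0$, $B_\tau$ has $k=1$, and the second formula in (4.2) still holds.

For a generator $y\in L(\sigma)\cap L(\tau)$, define $\langle y\rangle\in\mathbb Z$ to be the coefficient of $B_\sigma$

- in $B_\tau\cdot y$, if $k(y)=0$;
- in $A_\tau\cdot y$, if $k(y)=1$.

The curves counted have class $0$. They project onto the triangle $\Delta$ whose sides are an arc of the circle and the parts of $\gamma_\sigma$ and $\gamma_\tau$ running outward from $W(y)$ to the two corners on $T$.

**Lemma 5.3.** *If $y$ is simple, then $\langle y\rangle=\pm1$.*

*Proof.* Slide the circular side across $\Delta$, through arcs $\Gamma_\ell$, $\ell\in[0,1]$, transverse to the other two sides, until $\Gamma_1$ passes through $W(y)$. At the same time move $\xi_0$, along a path $\xi_\ell$, to $\xi_1=\xi(y)$. This gives Lagrangians $T_\ell=\{W\in\Gamma_\ell,\ \xi=\xi_\ell\}$. We count triangles with a corner at $y$ which project onto the shrinking triangle. Their area is determined by their corners, and Lemma 3.2 confines them to a compact set.

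No breaking occurs in this family. Any two sides of the shrinking triangle meet only once, so a strip that breaks off lies in a fiber. Its two ends coincide: at $y$ because $y$ is the only generator with its label, and at the other corners because the fiber contains only one intersection point. So the strip has zero area and is constant. The count is therefore independent of $\ell$.

At $\ell=1$ we drop the inhomogeneous term. All three corners equal $y$. Every triangle lies in the fiber and has zero area, so it is constant. Stokes' theorem likewise shows that the linearized operator at the constant map is injective.

Its index is the sum of the indices of $n+1$ planar problems: one in the base, and $n$ in the fiber, obtained by diagonalizing the Hessian of $F$. In each problem, translates of the three boundary lines bound a positively oriented triangle. In the base this holds by construction, and in the fiber it holds because the Hessian is positive. So each index is zero. The constant map is regular and counts $\pm1$. ∎

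By Lemmas 4.2 and 5.3, $\langle e_\tau\rangle=\pm1$. Choose the signs of the generators $B_\tau$ successively so that $\langle e_\tau\rangle=1$ for all $\tau$. Define a $\mathbb K$-linear map on $C_0$ and on $C_1$ by
$$\Psi(y)=\langle y\rangle\,x^{p(y)}\in\mathbb K[x^{\pm1}].$$

**Proposition 5.4.** *The map $\Psi$ descends to $H(C_0)$ and $H(C_1)$, and has the following properties.*

1. *On the groups $H(C_0)$ it is multiplicative, and $\Psi(e_\tau)=1$.*
2. *For fixed $(p,k)$ and large $\sigma-\tau$, it maps the summand of $H(C_k)$ indexed by $p$ isomorphically onto $\mathbb K\,x^p$.*
3. *On $H(C_1)$ we have $\Psi\circ\partial'=\pm\,G\,\Psi$.*

*Proof.* The curves of class $0$ satisfy the Leibniz rule and associativity on their own, by (∗). For them, labels add, and the differentials of $A_\tau$ and $B_\tau$ vanish. The Leibniz rule shows that $\langle\cdot\rangle$ vanishes on coboundaries. For classes $y,y'$ with $k=0$, associativity reads $(B_\tau\cdot y)\cdot y'=B_\tau\cdot(y\cdot y')$. This gives $\langle y\cdot y'\rangle=\langle y\rangle\langle y'\rangle$ and proves (1).

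Property (2) follows from Lemmas 4.1 and 5.3.

For (3), let $y$ be a cocycle of $C_1$, and let $|m|=1$. Take the coefficient of $B_\sigma$, in class $m$, in the Leibniz rule
$$\partial(B_\tau\cdot y)=\pm(\partial B_\tau)\cdot y\pm B_\tau\cdot\partial y .$$
No non-constant strip with boundary on $L(\sigma)$ and $T'$ has output $B_\sigma$, so the left side contributes nothing. The two terms on the right contribute $g_m\langle y\rangle$ and $\langle\partial_my\rangle$. By Proposition 5.2,
$$\langle\partial_my\rangle=\pm\,n_m\langle y\rangle,$$
with a sign independent of $m$. Since $\partial_m$ adds $\bar m$ to $p$, summing over $m$ with weights $q^m$ gives (3). ∎

### 5.4. The direct limit

*Proof of Theorem 1.1.* We first choose $\mathfrak b$ so that $G=f$. Put $u_\alpha=e^{\mathfrak b_\alpha}$. By Lemma 5.1, the equation $G=f$ amounts to
$$u_\alpha=a_\alpha\Bigl(n_{\mathbf 1_\alpha}+\sum_{\bar\beta=0,\ \beta\cdot\nu>0}n_{\mathbf 1_\alpha+\beta}\,t^{2\pi\beta\cdot\nu}u^\beta\Bigr)^{-1}\qquad(\alpha\in P_{\mathbb Z}),$$
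where $n_{\mathbf 1_\alpha}=\pm1$. The exponents of $t$ which occur are bounded below by a positive constant. So the right side is a $t$-adic contraction on the complete space of tuples of elements of valuation zero, and it has a fixed point. Every element of valuation zero is the exponential of an element of $\Lambda_{\ge0}$. This gives $\mathfrak b$.

Now fix $\sigma$ and let $\tau\to-\infty$. By Lemma 4.2, multiplication by quasi-units preserves labels and is compatible with the long exact sequence of the cone (4.3). In the limit we obtain an exact sequence
$$\cdots\to\varinjlim H(C_1)\xrightarrow{\ \partial'\ }\varinjlim H(C_0)\to H\mathcal W_\sigma\to\varinjlim H(C_1)\xrightarrow{\ \partial'\ }\cdots.$$

By Proposition 5.4(1) and (2), $\Psi$ identifies $\varinjlim H(C_0)$ with $\mathbb K[x^{\pm1}]$. This group lies in degree zero, since it is spanned by simple generators with $k=0$. By (2) and (3), the image of $\partial'$ is contained in the ideal $(f)$ and contains every $fx^p$. So it equals $(f)$.

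The map $\partial'$ is also injective. Indeed, an element of its kernel involves only finitely many labels. Represent it by a class $y$ at a stage where $\partial'y=0$ and (2) holds for all these labels. Then $f\,\Psi(y)=0$ by (3). So $\Psi(y)=0$, and $y=0$ by (2).

Hence $\Psi$ induces an isomorphism
$$H\mathcal W_\sigma\cong\mathbb K[x^{\pm1}]/(f),$$
and every element of $H\mathcal W_\sigma$ is represented in some $H(C_0)$. By (1), right multiplication by $e_\sigma$ corresponds to the identity map, so it is bijective, as claimed in Section 2.3. Again by (1), composition corresponds to multiplication of Laurent polynomials. This proves the theorem. ∎

**Remark 5.5.** The last argument applies to any bulk class, and gives $H\mathcal W^*(L_0,L_0)\cong\mathbb K[x^{\pm1}]/(G)$. The relation to the disc potential of a toric orbit, which is pointed out in [AA], is thus built into the proof.
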